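\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[textwidth=17cm,textheight=22cm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bu}{\boldsymbol{U}}
\newtheorem{pro}{Proposition}

\begin{document}

\title{Jets, differential constraints and hodograph solutions of the\\
$r$-th dispersionless modified KP and Dym hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the size of the set of solutions that $N$-component reductions and their hodograph systems produce for the $r$-th dispersionless modified KP, $r$-th dispersionless Dym and dispersionless KP hierarchies. For all $N$ and $k$, and any number $d\geq2$ of flows, the $k$-jets of these solutions form a variety of the largest dimension that a count of parameters allows. We then prove a converse to the hodograph construction. Away from an exceptional algebraic set of jets, the $N$-component solutions are characterized by differential constraints of an explicit order, and each of them determines its reduction. In particular, for the two-field systems in $2+1$ dimensions and $N\geq2$, these solutions obey no constraint of order at most $2N-3$ and are characterized by $2N-2$ constraints of order $2N-2$.
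\end{abstract}

\section{Introduction}

Finite-component reductions are a principal source of exact solutions of dispersionless integrable hierarchies. The method goes back to Kodama and Gibbons \cite{kodama,kodama-gibbons} for the dispersionless KP (dKP) hierarchy and rests on Tsarev's generalized hodograph transformation \cite{tsarev}. Gibbons and Tsarev \cite{gt} found the equations that govern the reductions, an approach through $S$-functions was given in \cite{mmm}, and Ferapontov and Khusnutdinova \cite{fk} turned the existence of reductions into a test of integrability. Later work treats the Kupershmidt chains \cite{pavlov}, other L\"owner equations \cite{atz}, and the non-existence of regular non-diagonalizable reductions of dKP \cite{alpv}.

For the $r$-th dispersionless modified KP ($r$-dmKP) and Dym ($r$-dDym) hierarchies of B{\l}aszak \cite{blaszak}, the scheme is due to Ma\~nas \cite{manas}. His main result is a sufficient condition: an $N$-component reduction, together with a solution of an associated linear system, gives a solution of the hierarchy. It does not say which solutions arise, or how to recognize them when the reduction is not given.

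The closest results on these questions that we know of are the following. The $N$-component solutions depend on $2N$ functions of one variable \cite{gt,fk}. Ferapontov and Kruglikov \cite[Appendix]{fkr} remark that, when $N$ is allowed to vary, they satisfy no differential constraint beyond the equation itself; no relation between $N$ and the order is given. Ferapontov, Moro and Novikov \cite{fmn} observe that the 1-component and 2-component solutions of dKP are characterized by pairs of constraints of first and second order, respectively, and indicate that larger $N$ can be treated similarly. The side conditions of Grundland and Huard \cite{gh} express invariance along vector fields, and so require fewer components than independent variables.

Here we answer both questions for arbitrary $N$. Consider the first $d$ flows and the first $m$ coefficients of the Lax function, and put
\begin{equation}\label{tau}
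\tau_k:=m+\frac{d(k+1)}{2}.
\end{equation}
The $k$-jets of all solutions depend on $m+k\tau_k$ parameters. Our first main result, Proposition \ref{dimension}, is that the $k$-jets of $N$-component solutions form a variety of dimension exactly
\[
m+k\min(2N,\tau_k).
\]
Hence a generic solution is matched to order $k$ by an $N$-component solution if and only if $2N\geq\tau_k$. Our second main result, Proposition \ref{converse}, applies when $k\geq 2$ and $2N\leq\tau_{k-1}$. Away from an exceptional set, the equations of this variety are then necessary and sufficient for a solution to be an $N$-component one, and the solution determines its reduction. For $d=m=2$ the first constraints already suffice. When $N\geq2$ there are $2N-2$ of them, of order $2N-2$. To our knowledge these results are new also for dKP. All statements are local and holomorphic.

In \S2 we write the three hierarchies in a common form and describe the jets of their solutions. In \S3 we show that all $N$-component solutions, for all reductions at once, are governed by one quasilinear system. In \S4 we compute the dimension, through a small amplitude limit and an interpolation problem. Finally, \S5 contains the converse statement and examples.

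\section{The integrable hierarchies}

\subsection{A common Lax formulation}

For $r\in\Z$ we use the bracket $\{H_1,H_2\}=p^r(H_{1,p}H_{2,x}-H_{1,x}H_{2,p})$. We label the hierarchies by $\kappa\in\{0,1,2\}$:
\[
L=\begin{cases}
p+y_0p^{-1}+y_1p^{-2}+\cdots,&\kappa=0,\ r=0\quad\text{(dKP)},\\
p+y_0+y_1p^{-1}+\cdots,&\kappa=1\quad\text{($r$-dmKP)},\\
y_0p+y_1+y_2p^{-1}+\cdots,\quad y_0\neq0,&\kappa=2\quad\text{($r$-dDym)}.
\end{cases}
\]
Thus $y_n$ multiplies $p^{\kappa-1-n}$. Let $c$ be the coefficient of $p$, so that $c=1$ or $c=y_0$. Let $P$ be the projection onto the powers $p^n$ with $n\geq\kappa-r$. The Lax equations are
\begin{equation}\label{lax}
\frac{\partial L}{\partial t_a}=\{\Omega_a,L\},\qquad \Omega_a:=P(L^{a+1-r}),\qquad a=1,\dots,d.
\end{equation}
We fix $d\geq2$ and assume $r\notin\{2,\dots,d+1\}$, since the $t_a$-flow is trivial for $r=a+1$. We put $t_0:=x$, $\bt:=(t_0,\dots,t_d)$ and
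\[
\Delta_0:=1,\qquad \Delta_a(p):=p^r\frac{\partial\Omega_a}{\partial p},\quad a\geq1.
\]
For $a\geq1$, $\Delta_a$ is a polynomial of degree $a$ with leading coefficient $(a+1-r)c^{a+1-r}\neq0$. It involves only $y_0,\dots,y_{a-1}$, and only $y_0,\dots,y_{a-2}$ if $\kappa=0$.

\subsection{The moment form of the Lax equations}

Let $\pi$ be an indeterminate. Expanding at $p=\infty$, define polynomials $Q_n(\pi)$ by
\[
\delta_\pi L:=-\frac{p^\kappa}{p-\pi}\frac{\partial L}{\partial p}=\sum_{n\geq0}Q_n(\pi)p^{\kappa-1-n},
\]
and regard $\delta_\pi$ as the derivation with $\delta_\pi y_n=Q_n(\pi)$. Then $Q_n=-c\pi^n+\cdots$ has degree $n$ and involves only $y_0,\dots,y_n$. In particular $Q_0=-c$ and $Q_1=-c\pi$.

\begin{pro}\label{moment}
We have
\begin{equation}\label{dOmega}
\delta_\pi\Omega_a=-p^{\kappa-r}\,\frac{\Delta_a(p)-\Delta_a(\pi)}{p-\pi}.
\end{equation}
If $\mu$ is the $\bt$-dependent linear functional on $\C[\pi]$ defined by $\mu(Q_n)=y_{n,x}$, then \eqref{lax} is equivalent to
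\begin{equation}\label{mom}
\frac{\partial y_n}{\partial t_a}=\mu(\Delta_aQ_n),\qquad 0\leq a\leq d,\quad n\geq0.
\end{equation}
\end{pro}

\begin{proof}
Apply $P$ to $\delta_\pi L^{a+1-r}=-p^\kappa(p-\pi)^{-1}\partial_pL^{a+1-r}$. On the right, $(1-P)L^{a+1-r}$ contributes only powers at most $2\kappa-r-3<\kappa-r$. So $\delta_\pi\Omega_a=-P\big(p^{\kappa-r}\Delta_a(p)/(p-\pi)\big)$, which is \eqref{dOmega}. On functions of the $y_n$ we have $\partial_x=\mu\circ\delta_\pi$, whence
\[
\{\Omega_a,L\}=\mu\big(\Delta_a(p)\,\delta_\pi L-p^rL_p\,\delta_\pi\Omega_a\big)=\mu\big(\Delta_a(\pi)\,\delta_\pi L\big).\qedhere
\]
\end{proof}

From now on we fix $m\geq d$, allowing also $m=d-1$ if $\kappa=0$. In every case $2m\geq d$. The fields $y:=(y_0,\dots,y_{m-1})$ take values in $Y:=\{y\in\C^m: c\neq0\}$. Eliminating $\mu$ from the equations \eqref{mom} with $n<m$ gives a first order system for $y$. By a \emph{solution} we mean a holomorphic germ $y(\bt)$ at $\bt=0$ that satisfies this system. For $m=1$, which occurs only when $\kappa=0$ and $d=2$, the system is empty, and we impose instead the dKP equation
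\begin{equation}\label{dkp}
(y_{0,t_2}-3y_0y_{0,x})_x=\tfrac34\,y_{0,t_1t_1},
\end{equation}
which follows from \eqref{mom} with $n=0,1$.

For $d=m=2$ we obtain, in the notation of \cite{manas}, the $r$-dmKP system for $y=(u_0,u_1)$,
\begin{equation}\label{dmkp}
\begin{aligned}
\frac{u_{0,t_1}}{2-r}&=u_{1,x}+(1-r)u_0u_{0,x},\\
\frac{u_{0,t_2}}{3-r}&=\frac{u_{1,t_1}}{2-r}+u_0u_{1,x}+(1-r)\Big(u_1+\frac{2-r}{2}u_0^2\Big)u_{0,x},
\end{aligned}
\end{equation}
and the $r$-dDym system for $y=(v,v_0)$,
\begin{equation}\label{ddym}
\frac{v_{t_1}}{2-r}=v^{2-r}v_{0,x},\qquad
\frac{v_{t_2}}{3-r}=\frac{v\,v_{0,t_1}}{2-r}+(2-r)v^{2-r}v_0v_{0,x}.
\end{equation}

\subsection{The jets of solutions}

For $\alpha=(a_1,\dots,a_s)\in\{0,\dots,d\}^s$ and $n<m$ put
\[
y_{n,\alpha}:=\partial_{t_{a_1}}\cdots\partial_{t_{a_s}}y_n,\qquad
\varphi_{n,\alpha}:=\Delta_{a_1}\cdots\Delta_{a_s}Q_n.
\]
For each $s\geq1$ and each $g$ with $0\leq g<m+ds$, choose one pair $(n,\alpha)$ with $n+a_1+\dots+a_s=g$, and call the corresponding derivative \emph{parametric}. For fixed $s$ the chosen $\varphi_{n,\alpha}$ form a triangular basis of the polynomials of degree less than $m+ds$. A function of $y$ and its derivatives is called \emph{regular} if it is polynomial in these and in $c^{-1}$.

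\begin{pro}\label{parametric}
Every derivative of order $s$ of a solution is a regular function of $y$ and of the parametric derivatives of order at most $s$. This function does not depend on the solution.
\end{pro}

\begin{proof}
Write $\equiv$ for equality modulo fixed regular functions of the derivatives of order less than $s$. Define a multilinear form $T$, in $s$ polynomials of degree at most $d$ and one of degree less than $m$, by
\[
T(\Delta_{a_1},\dots,\Delta_{a_s};Q_n):=y_{n,\alpha}.
\]
It is symmetric in its first $s$ arguments. For $s=1$, \eqref{mom} gives $T(\pi^{a+1};\pi^n)=T(\pi^a;\pi^{n+1})$ for $a<d$ and $n<m-1$. These are linear relations among first derivatives, with coefficients regular on $Y$. Differentiating them $s-1$ times gives
\[
T(\pi^{a_1+1},\pi^{a_2},\dots,\pi^{a_s};\pi^n)\equiv T(\pi^{a_1},\pi^{a_2},\dots,\pi^{a_s};\pi^{n+1}).
\]
If $m\geq2$, two such moves transfer one unit of exponent between any two of the first $s$ arguments. Hence, modulo lower order, $T(\pi^{a_1},\dots,\pi^{a_s};\pi^n)$ depends only on $n+\sum a_i$. If $m=1$, then $d=2$, and the same conclusion follows from $T(\pi,\pi,\dots;1)\equiv T(\pi^2,1,\dots;1)$, which is given by \eqref{dkp} and its derivatives. Therefore
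\begin{equation}\label{mus}
y_{n,\alpha}\equiv\mu_s(\varphi_{n,\alpha})
\end{equation}
for a linear functional $\mu_s$ on the polynomials of degree less than $m+ds$. The parametric derivatives determine $\mu_s$ modulo lower order, and we conclude by induction on $s$.
\end{proof}

Since $\sum_{s=1}^k(m+ds)=k\tau_k$, we may identify the $k$-jet $j^ky$ of a solution with a point of
\[
\cE_k:=Y\times\C^{k\tau_k}.
\]
A \emph{differential constraint} of order at most $k$ is the vanishing of a nonzero polynomial on $\cE_k$. Proposition \ref{dimension}, with $N$ large, will show that the jets of solutions are dense in $\cE_k$. So no constraint is a consequence of the equations.

\section{Reductions}

We recall the scheme of \cite[\S4]{manas}; for $\kappa=0$ see \cite{gt,mmm}. Let $\bu=(U_1,\dots,U_N)$ and $\partial_i:=\partial/\partial U_i$, and let a prime denote $\partial/\partial p$. A diagonal reduction is a Lax function $L(p,\bu)$ with
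\begin{equation}\label{lowner}
\partial_iL+R_iL'=0,\quad R_i:=\frac{\rho_ip^\kappa}{p-\pi_i},\qquad\text{that is,}\qquad \partial_iy_n=\rho_iQ_n(\pi_i).
\end{equation}
The functions $\pi_i(\bu)$, $\rho_i(\bu)$, and auxiliary functions $f_i(\bu)$, satisfy for $i\neq j$
\begin{equation}\label{gt}
\partial_j\pi_i=\rho_jF_{ij},\qquad \partial_j\rho_i=\rho_i\rho_jG_{ij},\qquad \partial_jf_i=\Gamma_{ij}(f_i-f_j),
\end{equation}
where
\[
F_{ij}:=\frac{\pi_i^\kappa}{\pi_i-\pi_j},\qquad
G_{ij}:=\frac{\kappa\pi_i^{\kappa-1}}{\pi_i-\pi_j}-\frac{2\pi_i^\kappa}{(\pi_i-\pi_j)^2},\qquad
\Gamma_{ij}:=\frac{rR_j(\pi_i)}{\pi_i}-R_j'(\pi_i).
\]
The dependence on $\bt$ is fixed by the hodograph system
\begin{equation}\label{hodo}
\Phi_i:=\sum_{a=0}^dt_a\Delta_a(\pi_i)+f_i=0,\qquad i=1,\dots,N.
\end{equation}
We work near a point $\bu$ that solves \eqref{hodo} for $\bt=0$. We assume that at this point the $\pi_i$ are distinct and nonzero, $\rho_i\neq0$, and $\det(\partial_j\Phi_i)\neq0$. The germ $y(\bu(\bt))$ is then called an \emph{$N$-component solution}.

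Reductions with $R_i=p^\kappa\sum_l\rho_{il}/(p-\pi_l)$ are also allowed in \cite{manas}. For invertible $(\rho_{il})$ they give no further solutions. Indeed, their compatibility conditions imply that the forms $\eta_l=\sum_i\rho_{il}\,\d U_i$ satisfy $\eta_l\wedge\d\eta_l=0$. So $\eta_l=\rho_l\,\d\tilde U_l$, and the reduction is diagonal in the coordinates $\tilde U_l$.

\subsection{The compatibility conditions}

The involutivity of systems like \eqref{gt} is well known \cite{tsarev,gt}, and the existence argument below is of Darboux's type \cite{darboux}. We include the proof because we need data on the diagonal.

\begin{pro}\label{cauchy}
\begin{enumerate}
\item For each $a$, the functions $f_i=\Delta_a(\pi_i)$ satisfy the last equation in \eqref{gt}.
\item Prescribe holomorphic germs $\pi_i,\rho_i,f_i$ on the line $U_1=\dots=U_N$, with the $\pi_i(0)$ distinct and nonzero. They extend to a unique holomorphic solution of \eqref{gt}. Moreover, \eqref{lowner} then has a unique solution for any choice of the $y_n(0)$ with $c\neq0$.
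\end{enumerate}
\end{pro}

\begin{proof}
1. The case $a=0$ is clear. For $a\geq1$, \eqref{dOmega} gives $\partial_j\Omega_a=-p^{-r}R_j\,(\Delta_a(p)-\Delta_a(\pi_j))$. Apply $p^r\partial_p$, put $p=\pi_i$, and use $\partial_j\pi_i=R_j(\pi_i)$.

2. We first check that cross derivatives, computed by means of the equations, agree identically. The first two equations in \eqref{gt} are equivalent to
\[
\partial_j\pi_i=R_j(\pi_i),\qquad \partial_j\log(\pi_i^\kappa\rho_i)=2R_j'(\pi_i).
\]
They say that, for $j\neq l$, the rational function
\[
Z:=\partial_lR_j-\partial_jR_l+R_lR_j'-R_jR_l'
\]
has no poles at $\pi_j$ and $\pi_l$. Thus $Z$ is a polynomial. It is divisible by $p^\kappa$ and is $O(p^{\kappa-1})$ at infinity, so $Z=0$.

Let $i,j,l$ be distinct. The differences of the cross derivatives of $\pi_i$, $\log(\pi_i^\kappa\rho_i)$ and $L$ are $Z(\pi_i)$, $2Z'(\pi_i)$ and $-ZL'$, and so vanish. For $f_i$ the difference is a linear form in $f_i,f_j,f_l$, in which $f_i$ has coefficient $rZ(\pi_i)/\pi_i-Z'(\pi_i)=0$. By part 1 this form vanishes for $f=\Delta_0$ and for $f=\Delta_1$. Since $\Delta_1(\pi_j)\neq\Delta_1(\pi_l)$, it is zero.

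Now write \eqref{gt} as $\partial_jz_i=B_{ij}(z_i,z_j)$, with $z_i=(\pi_i,\rho_i,f_i)$. Suppose that polynomials of degree at most $n$ satisfy these equations up to $O(|\bu|^n)$. Let $E_{ij}$ be the part of degree $n$ of $B_{ij}-\partial_jz_i$. The identities just checked give $\partial_lE_{ij}=\partial_jE_{il}$ for $j,l\neq i$. Hence there is a homogeneous correction $\zeta_i$ of degree $n+1$ with $\partial_j\zeta_i=E_{ij}$ for all $j\neq i$. It is unique up to a multiple of $U_i^{n+1}$, and the data on the diagonal fix that multiple. So there is a unique formal solution.

To prove convergence, use coordinates $x,\sigma_1,\dots,\sigma_{N-1}$ with $U_N=x$ and $U_j=x+\sigma_j$. For $j<N$ we have
\[
\partial_{\sigma_j}z_i=B_{ij}\quad(i\neq j),\qquad \partial_{\sigma_j}z_j=\partial_xz_j-\sum_{l\neq j}B_{jl}.
\]
The Cauchy--Kovalevskaya theorem, applied successively in $\sigma_1,\dots,\sigma_{N-1}$, shows that the formal solution converges. The last assertion is the Frobenius theorem for each finite set $y_0,\dots,y_n$.
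\end{proof}

\subsection{One quasilinear system for all $N$-component reductions}

We introduce the amplitudes $w_i:=\rho_i\,\partial U_i/\partial x$ and regard $\pi_i,w_i$ as functions of $\bt$. The variables $\bu$ can then be eliminated, and what remains is
\begin{subequations}\label{U}
\begin{align}
\frac{\partial y_n}{\partial t_a}&=\sum_iw_i\Delta_a(\pi_i)Q_n(\pi_i),\label{Uy}\\
\frac{\partial\pi_i}{\partial t_a}&=\Delta_a(\pi_i)\frac{\partial\pi_i}{\partial x}+\sum_{j\neq i}F_{ij}w_j\big(\Delta_a(\pi_j)-\Delta_a(\pi_i)\big),\label{Upi}\\
\frac{\partial w_i}{\partial t_a}&=\frac{\partial}{\partial x}\big(\Delta_a(\pi_i)w_i\big)+\sum_{j\neq i}G_{ij}w_iw_j\big(\Delta_a(\pi_j)-\Delta_a(\pi_i)\big),\label{Uw}
\end{align}
\end{subequations}
for $0\leq a\leq d$ and $n<m$. Systems with similar $2\times2$ Jordan blocks, for moving nodes and weights, occur in the theory of soliton gases \cite{vf}. We call $(y,\pi,w)$ \emph{admissible} if $y\in Y$, the $\pi_i$ are distinct and nonzero, and all $w_i\neq0$.

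\begin{pro}\label{universal}
\begin{enumerate}
\item For an $N$-component solution, $L(p,\bu(\bt))$ satisfies \eqref{lax}, and $(y,\pi,w)$ is an admissible solution of \eqref{U}.
\item Given admissible values $y(0)$ and holomorphic germs $\pi_i(x),w_i(x)$ on the $x$-axis, \eqref{U} has a unique holomorphic solution with these data. It arises as in part 1. The functions $\pi_i,\rho_i,f_i,y_0,\dots,y_{m-1}$ of $\bu$ that produce it are unique up to reparametrizations $U_i\mapsto\tilde U_i(U_i)$.
\end{enumerate}
\end{pro}

\begin{proof}
1. By Proposition \ref{cauchy}, $\partial_j\Phi_i=\Gamma_{ij}(\Phi_i-\Phi_j)$ for $j\neq i$. So the Jacobian matrix is diagonal on \eqref{hodo}, and implicit differentiation gives
\[
U_{i,t_a}=\Delta_a(\pi_i)U_{i,x},\qquad U_{i,x}=-1/\partial_i\Phi_i\neq0.
\]
The chain rule yields \eqref{Upi}, and \eqref{Uy} for all $n\geq0$. Thus \eqref{mom} holds with $\mu(\varphi)=\sum_iw_i\varphi(\pi_i)$, which recovers the result of \cite{manas}. Equation \eqref{Uw} follows from
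\[
\partial_{t_a}(\rho_iU_{i,x})-\partial_x(\rho_iU_{i,t_a})=\sum_{j\neq i}\partial_j\rho_i\,U_{i,x}U_{j,x}\big(\Delta_a(\pi_j)-\Delta_a(\pi_i)\big).
\]

2. The data determine all Taylor coefficients of a solution of \eqref{U}, so there is at most one. For existence, apply Proposition \ref{cauchy} with
\begin{equation}\label{diag}
\pi_i=\pi_i(x),\qquad\rho_i=w_i(x),\qquad f_i=-x\qquad\text{at }\bu=(x,\dots,x).
\end{equation}
On this line $\partial_jf_i=0$ for $j\neq i$, and hence $\partial_if_i=-1$. So \eqref{hodo} is solvable, with $U_i=x$ on the $x$-axis, and the resulting solution has the required data. Conversely, since $U_{i,x}\neq0$, a reparametrization always achieves $U_i=x$ on the $x$-axis. Then \eqref{diag} holds, and Proposition \ref{cauchy} gives uniqueness.
\end{proof}

\section{The jets of hodograph solutions}

\subsection{The jet map}

For $k\geq1$ let $\Theta_k$ be the set of points
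\[
\theta=\big(y,\pi_i^{(l)},w_i^{(l)}\big)_{1\leq i\leq N,\ 0\leq l<k}
\]
with $(y,\pi^{(0)},w^{(0)})$ admissible. Here $l$ counts $x$-derivatives. The set $\Theta_k$ is a nonempty Zariski open subset of $\C^{m+2Nk}$. Differentiation with respect to $t_a$ by means of \eqref{U} defines a derivation $D_a$, which takes functions on $\Theta_k$ to functions on $\Theta_{k+1}$. With $D_\alpha:=D_{a_s}\cdots D_{a_1}$, the fields $y$ and the parametric $D_\alpha y_n$ define a morphism
\[
J_k:\Theta_k\to\cE_k .
\]
By Proposition \ref{universal}, its image is exactly the set of $k$-jets of $N$-component solutions. We denote the Zariski closure of this image by $\cH_{N,k}$. It is an irreducible variety.

Let $\partial$ be the derivation that raises the superscripts by one and has $\partial y=0$.

\begin{pro}\label{form}
If $\alpha$ has length $s\geq1$, then
\begin{equation}\label{lead}
D_\alpha y_n=\partial^{s-1}\Big(\sum_iw_i\,\varphi_{n,\alpha}(\pi_i)\Big)+E_{n,\alpha}.
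\end{equation}
Here $E_{n,\alpha}=0$ if $s=1$. For $s\geq2$, $E_{n,\alpha}$ is a function on $\Theta_{s-1}$ which is polynomial in the $w_i^{(l)}$, with all terms of degree at least two in them.
\end{pro}

\begin{proof}
Write $D_a=D_a^\circ+D_a^+$, where $D_a^\circ$ is the derivation that commutes with $\partial$ and satisfies
\[
D_a^\circ y=0,\qquad D_a^\circ\pi_i=\Delta_a(\pi_i)\,\partial\pi_i,\qquad D_a^\circ w_i=\partial\big(\Delta_a(\pi_i)w_i\big).
\]
It preserves the degree in $w$. We have $D_0^\circ=\partial$ and $D_0^+=\sum_{i,n}w_iQ_n(\pi_i)\,\partial/\partial y_n$.

Apply $(\partial+D_0^+)^l$ to \eqref{Upi} and \eqref{Uw}. This shows that $D_a^+\pi_i^{(l)}$ and $D_a^+w_i^{(l)}$ contain only superscripts at most $l$, and that their terms have degree in $w$ at least one and two, respectively. Together with \eqref{Uy}, this means that $D_a^+$ preserves the functions on each $\Theta_s$ and raises the lowest degree in $w$ by at least one. Finally,
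\[
D_a^\circ\big(w_i\varphi(\pi_i)\big)=\partial\big(w_i\Delta_a(\pi_i)\varphi(\pi_i)\big)
\]
for any polynomial $\varphi$ with coefficients depending on $y$. Now \eqref{lead} follows from \eqref{Uy} by induction on $s$.
\end{proof}

The $m+dk$ parametric derivatives of order $k$ contain only $2N$ new parameters. Solving for the parameters order by order would therefore require $2N\geq m+dk$. To reach the threshold $2N\geq\tau_k$, which is about half of this for large $k$, we must treat all orders together.

\subsection{An interpolation problem}

Let $A:=\C[x]/(x^k)$. On $A[p]$ we use the weighted degree $\deg(x^ip^n):=n+di$, and we put
\[
V:=\{\Psi\in A[p]:\deg\Psi<m+dk\}=\Big\{\sum_{s=1}^kx^{k-s}\psi_s(p):\ \deg\psi_s<m+ds\Big\}.
\]
This space has dimension $k\tau_k$.

\begin{pro}\label{interpolation}
For all $N,k\geq1$ there are $\pi_1,\dots,\pi_N\in A$, with distinct nonzero constant terms, such that the linear map
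\begin{equation}\label{hermite}
V\to A^{2N},\qquad\Psi\mapsto\big(\Psi(\pi_i),\Psi'(\pi_i)\big)_{i=1}^N,
\end{equation}
has rank $k\min(2N,\tau_k)$.
\end{pro}

\begin{proof}
We use reduced bases of polynomial modules, a classical tool (see \cite{forney}), and first recall what we need. Take a free $\C[p]$-module whose generators have non-negative integer degrees, with $\deg p=1$. The \emph{leading vector} of an element is the vector of coefficients of its terms of top degree.

Every submodule $M$ of full rank has a \emph{reduced} basis $\Psi_l$, that is, one with independent leading vectors. Indeed, choose a basis that minimizes the sum of the degrees $\delta_l:=\deg\Psi_l$; a relation among the leading vectors would allow us to lower the largest degree involved in it. For a reduced basis,
\[
\deg\sum_l\psi_l(p)\Psi_l=\max_l(\deg\psi_l+\delta_l),
\]
and $\sum_l\delta_l$ is the degree of the determinant of the basis plus the sum of the degrees of the generators. Call $M$ \emph{balanced} if the $\delta_l$ differ by at most one.

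Suppose that $M\subset A[p]$ is balanced, with determinant of degree $2Nk$. Then $\sum_l\delta_l=2Nk+dk(k-1)/2$, and no two of the integers $m+dk-\delta_l$ have opposite signs. Therefore
\begin{equation}\label{count}
\dim(M\cap V)=\sum_l\max(0,m+dk-\delta_l)=k\max(0,\tau_k-2N).
\end{equation}

We look for a monic $W\in A[p]$, of degree $N$ in $p$, for which
\begin{equation}\label{quot}
V\to A[p]/(W^2)
\end{equation}
has maximal rank. The module $W^2A[p]$ has determinant $W(p,x=0)^{2k}$. By \eqref{count}, it would suffice for this module to be balanced.

\medskip\noindent\emph{Step 1.} Let $C_h:=\C[z]/(z^h)$, and put $\deg q=1$, $\deg z=2$ on $C_h[q]$. We claim that, for $\nu\geq h-1$, all elements of a reduced basis of $(q-z)^\nu C_h[q]$ have degree $\nu+h-1$. This is a form of the classical normality of the Pad\'e table of $(1-z)^\nu$.

The $h$ degrees add up to $h\nu+h(h-1)$, so it is enough to exclude a nonzero element $\Psi$ of degree less than $\nu+h-1$. The ideal is homogeneous in the ordinary sense. We may therefore take $\Psi=(q-z)^\nu K$, where $K\in\C[q,z]$ is homogeneous of ordinary degree $l$. The monomial $z^iq^{\nu+l-i}$ has weighted degree $\nu+l+i$. So only $i<h-1-l$ occurs in $\Psi$, and in particular $l\leq h-2$.

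The nonzero polynomial $(1-z)^\nu K(1,z)\in\C[z]$ has degree at most $\nu+l$ and lacks the $l+1$ powers $z^{h-1-l},\dots,z^{h-1}$. Since $h-1\leq\nu+l$, it has at most $\nu$ terms. Such a polynomial cannot vanish to order $\nu$ at $z=1$: applying $(z\,\d/\d z)^j$ for $j<\nu$ gives a Vandermonde system for its coefficients. This proves the claim.

Substituting $q=p^d$, we find that $(p^d-z)^\nu C_h[p]$, with $\deg p=1$ and $\deg z=2d$, has a reduced basis $\Psi_1,\dots,\Psi_h$ whose elements all have degree
\[
\delta:=d(\nu+h-1).
\]

\medskip\noindent\emph{Step 2.} Put $z=x^2$, $h=\lceil k/2\rceil$, $\nu=2\lfloor h/2\rfloor\geq h-1$ and $e=\lfloor d/2\rfloor\geq1$. Define
\[
W_0:=\begin{cases}(p^d-x^2)^{\nu/2},&k\text{ odd},\\ (p^d-x^2)^{\nu/2}(p^e-\varepsilon x),&k\text{ even},\end{cases}
\]
and let $N_0$ be the degree of $W_0$ in $p$. In both cases $2N_0\leq d(k+2)/2\leq\tau_k$, because $2m\geq d$. For $N\geq N_0$ we take $W=p^{N-N_0}W_0$. The power of $p$ only adds a constant to all the $\delta_l$.

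If $k=2h-1$, then $A=C_h\oplus xC_{h-1}$, and $W_0^2A[p]$ splits accordingly. By Step 1 the degrees in the first summand equal $\delta$, and those in the second equal $d+d(\nu+h-2)=\delta$. So the module is balanced and \eqref{quot} has maximal rank.

\medskip\noindent\emph{Step 3.} If $k=2h$, then $A=C_h\oplus xC_h$. For $\varepsilon\neq0$, rescaling the second summand by $\varepsilon$ preserves $V$. After this rescaling, multiplication by $W_0^2$ has the matrix
\[
T_\varepsilon=(p^d-z)^\nu\begin{pmatrix}p^{2e}+\varepsilon^2z&-2\varepsilon^2zp^e\\-2p^e&p^{2e}+\varepsilon^2z\end{pmatrix},
\]
which makes sense also for $\varepsilon=0$. The image of $T_0$ has the basis $(p^{2e}-2p^ex)\Psi_l$, $p^{2e}x\Psi_l$. Hence it also has the basis
\[
(p^{2e}-2p^ex)\Psi_l,\qquad p^{3e}\Psi_l,\qquad l=1,\dots,h.
\]
The leading vectors of the first family form a basis of $xC_h$, and those of the second form a basis of $C_h$. So this basis is reduced. Its degrees are $\delta+e+d$ and $\delta+3e$, which differ by $d-2e\in\{0,1\}$.

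Let $M_\varepsilon$ be the image of $p^{2(N-N_0)}T_\varepsilon$. We have shown that \eqref{count} holds for $M_0$. The matrix $p^{2(N-N_0)}T_\varepsilon$ is $p^{2N}$ times the identity plus lower powers of $p$. It is therefore injective, and the preimage of $V$ lies in a finite-dimensional space independent of $\varepsilon$. Thus $\dim(M_\varepsilon\cap V)$ is the nullity of a finite matrix polynomial in $\varepsilon$, and for small $\varepsilon$ it does not exceed its value at $0$. Hence \eqref{quot} has maximal rank for small $\varepsilon\neq0$.

\medskip\noindent\emph{Step 4.} Let $N\geq N_0$. The matrix of \eqref{quot} is polynomial in the coefficients of $W$. So the rank is maximal for generic monic $W$, and in particular for some $W$ whose roots at $x=0$ are distinct and nonzero. Such a $W$ factors as $\prod_i(p-\pi_i)$ with $\pi_i\in A$, and the Chinese remainder theorem identifies \eqref{quot} with \eqref{hermite}.

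Finally, let $N<N_0$. The map \eqref{hermite} with $N_0$ nodes is onto, since $2N_0\leq\tau_k$. It stays onto when we keep only $N$ of the nodes.
\end{proof}

\subsection{The dimension of the variety of jets}

\begin{pro}\label{dimension}
For each of the three hierarchies and all $N,k\geq1$,
\[
\dim\cH_{N,k}=m+k\min(2N,\tau_k).
\]
In particular, the following are equivalent:
\begin{enumerate}
\item $2N\geq m+d(k+1)/2$;
\item no differential constraint of order at most $k$ holds for all $N$-component solutions;
\item every solution whose $k$-jet lies outside a certain proper algebraic subset of $\cE_k$ differs from some $N$-component solution by $O(|\bt|^{k+1})$.
\end{enumerate}
\end{pro}

\begin{proof}
The stated number is $\min(\dim\Theta_k,\dim\cE_k)$, so it is an upper bound. The map $J_k$ preserves $y$. It is therefore enough to fix $y$ and to find a point where the remaining components of $J_k$ have rank $k\min(2N,\tau_k)$.

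Replace every $w_i^{(l)}$ by $\lambda w_i^{(l)}$ and divide these components by $\lambda$. By \eqref{lead} the resulting map is polynomial in $\lambda$. Its rank at a given point for small $\lambda\neq0$ is at least its rank for $\lambda=0$, so we may take $\lambda=0$.

Put $\pi_i(x)=\sum_l\pi_i^{(l)}x^l/l!\in A$ and $w_i(x)=\sum_lw_i^{(l)}x^l/l!\in A$, and let $[x^j]$ denote the coefficient of $x^j$. Up to an invertible linear change of the target, the map at $\lambda=0$ has the components
\[
[x^{s-1}]\sum_iw_i(x)\pi_i(x)^g,\qquad 1\leq s\leq k,\quad 0\leq g<m+ds.
\]
We compute its rank dually, as in Terracini's lemma on secant varieties \cite{terracini}. The linear combinations of the components are the functions $[x^{k-1}]\sum_iw_i\Psi(\pi_i)$ with $\Psi\in V$. Their differentials are
\[
[x^{k-1}]\sum_i\big(\Psi(\pi_i)\,\d w_i+w_i\Psi'(\pi_i)\,\d\pi_i\big).
\]
The pairing $[x^{k-1}](fg)$ on $A$ is non-degenerate, and the $w_i$ are units of $A$. So the rank equals that of \eqref{hermite}, and Proposition \ref{interpolation} gives the formula.

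The equivalences follow because the image of $J_k$ contains a dense Zariski open subset of $\cH_{N,k}$.
\end{proof}

The exceptional set in statement 3 cannot be omitted. For $k=1$, take $\mu(\pi^g)=0$ for $g<m+d-1$ and $\mu(\pi^{m+d-1})=1$. By Vandermonde's determinant, this functional is not a combination of fewer than $m+d=\tau_1$ point evaluations.

\section{Differential constraints}

\subsection{A converse to the hodograph construction}

\begin{pro}\label{converse}
Let $k\geq2$ and $2N\leq\tau_{k-1}=m+dk/2$. There is a dense Zariski open subset $\cH^\circ\subset\cH_{N,k}$, smooth and of codimension $k(\tau_k-2N)$ in $\cE_k$, such that the following holds for every solution $y$ with $j^ky(0)\in\cH^\circ$.
\begin{enumerate}
\item $y$ is an $N$-component solution if and only if $j^ky(\bt)\in\cH_{N,k}$ for all $\bt$ near $0$.
\item In that case $y$ determines the functions $\pi_i(\bu),\rho_i(\bu),f_i(\bu)$, up to permutations and reparametrizations of the $U_i$.
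\end{enumerate}
\end{pro}

\begin{proof}
Let $\bar\theta\in\Theta_{k-1}$ denote the projection of $\theta\in\Theta_k$. By Proposition \ref{dimension}, $\dim\cH_{N,k}=\dim\Theta_k$, and $\d J_{k-1}$ is generically injective. So the points $\theta$ for which $\d J_{k-1}(\bar\theta)$ is not injective form a proper algebraic subset $\Sigma\subset\Theta_k$, and $J_k(\Sigma)$ has smaller dimension than $\cH_{N,k}$. Let $\cH^\circ$ be a dense Zariski open set of smooth points of $\cH_{N,k}$ that is contained in $J_k(\Theta_k)$ and disjoint from $J_k(\Sigma)$.

\medskip\noindent\emph{The jet determines the poles.} Let $J_k(\theta)\in\cH^\circ$. Consider a tangent vector $\dot\theta$ at $\theta$ whose image is vertical, that is, projects to zero in $\cE_{k-1}$. Since $\theta\notin\Sigma$, its only nonzero components are $\dot w_i^{(k-1)}$ and $\dot\pi_i^{(k-1)}$. By \eqref{lead}, it changes a parametric derivative $y_{n,\alpha}$ of order $k$ by the value at $\varphi=\varphi_{n,\alpha}$ of the functional
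\begin{equation}\label{symbol}
\varphi\mapsto\sum_i\big(\dot w_i^{(k-1)}\varphi(\pi_i)+w_i\dot\pi_i^{(k-1)}\varphi'(\pi_i)\big),\qquad\deg\varphi<m+dk.
\end{equation}
Because $2N<m+dk$, the $2N$ functionals $\varphi(\pi_i),\varphi'(\pi_i)$ are independent. Hence $\d J_k(\theta)$ is injective, and $J_k$ is a biholomorphism from a neighbourhood of $\theta$ onto an open subset of $\cH^\circ$.

It follows that the functionals \eqref{symbol} make up the whole vertical tangent space of $\cH^\circ$ at $J_k(\theta)$. The monic polynomial of least degree that they all annihilate is $\prod_i(p-\pi_i)^2$. So the set $\{\pi_1,\dots,\pi_N\}$ depends only on the point $J_k(\theta)$.

\medskip\noindent\emph{Proof of 1.} Necessity follows from Proposition \ref{universal}. For sufficiency, note that by Proposition \ref{parametric} there are regular maps $K_a$ on $\cE_k$ such that
\[
\partial_{t_a}\,j^{k-1}y=K_a(j^ky)
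\]
for every solution. Every $\theta\in\Theta_k$ is realized by an $N$-component solution. Therefore
\begin{equation}\label{ident}
\d J_{k-1}(\bar\theta)\,D_a\bar\theta=K_a(J_k(\theta))\qquad\text{identically on }\Theta_k.
\end{equation}
Now let $j^ky(\bt)\in\cH_{N,k}$ near $0$. Using a local inverse of $J_k$, write $j^ky(\bt)=J_k(\theta(\bt))$ with $\theta(\bt)$ holomorphic. Differentiating $j^{k-1}y=J_{k-1}(\bar\theta)$ and using \eqref{ident}, we obtain
\[
\d J_{k-1}(\bar\theta)\big(\partial_{t_a}\bar\theta-D_a\bar\theta\big)=0.
\]
Since $\d J_{k-1}(\bar\theta)$ is injective, $\partial_{t_a}\bar\theta=D_a\bar\theta$. As $k\geq2$, the components of $\bar\theta$ include $y,\pi_i,w_i$. The equations with $a=0$ give $\pi_i^{(1)}=\pi_{i,x}$ and $w_i^{(1)}=w_{i,x}$, and then the equations for $y,\pi_i,w_i$ are precisely \eqref{U}. By Proposition \ref{universal}, $y$ is an $N$-component solution.

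\medskip\noindent\emph{Proof of 2.} Two representations of $y$ give two admissible solutions of \eqref{U} with the same $y$. Their sets of poles agree at every $\bt$ near $0$. The poles are distinct, so after a single permutation the functions $\pi_i(\bt)$ agree.

Equation \eqref{Uy} gives $y_{0,x}=-c\sum_jw_j$. Equation \eqref{Upi} with $a=1$ gives
\[
\pi_{i,t_1}-\Delta_1(\pi_i)\pi_{i,x}=-(2-r)c^{2-r}\pi_i^\kappa\sum_{j\neq i}w_j.
\]
Hence
\[
w_i=-\frac{y_{0,x}}{c}+\frac{\pi_{i,t_1}-\Delta_1(\pi_i)\pi_{i,x}}{(2-r)c^{2-r}\pi_i^\kappa},
\]
so the amplitudes agree as well. Proposition \ref{universal} completes the proof.
\end{proof}

\subsection{The equations in $2+1$ dimensions}

For $d=2$ the ranges of $N$ covered by the last two Propositions are complementary.

\begin{pro}\label{three}
Let $N\geq2$. Put $k_0=2N-2$ for the $r$-dmKP system \eqref{dmkp} and the $r$-dDym system \eqref{ddym}, with $r\neq2,3$, and for the dKP system with $m=2$. Put $k_0=2N-1$ for the scalar dKP equation \eqref{dkp}.
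\begin{enumerate}
\item The $N$-component solutions satisfy no common differential constraint of order less than $k_0$.
\item Near each point of $\cH^\circ\subset\cH_{N,k_0}$, they are characterized among all solutions by $k_0$ independent differential constraints of order $k_0$.
\end{enumerate}
\end{pro}

\begin{proof}
Here $\tau_k=m+k+1$ and $k_0=2N-m\geq2$, so $\tau_{k_0-1}=2N$. Proposition \ref{dimension} with $k=k_0-1$ gives part 1. Proposition \ref{converse} applies with $k=k_0$, and the codimension is $k_0(\tau_{k_0}-2N)=k_0$. Near a smooth point, a variety of codimension $k_0$ is defined by $k_0$ polynomials with independent differentials.
\end{proof}

The constraints are obtained by eliminating $\pi_i^{(l)},w_i^{(l)}$ from the explicit map $J_k$. We do not have a closed formula for them when $N\geq3$.

\subsection{Examples}

We take $d=m=2$. Proposition \ref{dimension} gives the following dimensions.
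\begin{center}
\begin{tabular}{|c|cccccc|}
\hline
$k$&1&2&3&4&5&6\\ \hline
$\cE_k$&6&12&20&30&42&56\\
$\cH_{1,k}$&4&6&8&10&12&14\\
$\cH_{2,k}$&6&10&14&18&22&26\\
$\cH_{3,k}$&6&12&20&26&32&38\\
$\cH_{4,k}$&6&12&20&30&42&50\\ \hline
\end{tabular}
\end{center}

\subsubsection{1-component solutions}

The four moments $\mu(\pi^g)$, $g\leq3$, are linear in the first derivatives of $y$. Since $\mu$ is a multiple of a point evaluation,
\[
\mu(1)\mu(\pi^2)=\mu(\pi)^2,\qquad\mu(1)\mu(\pi^3)=\mu(\pi)\mu(\pi^2).
\]
These two constraints define $\cH_{1,1}$ where $\mu(1)\neq0$.

\subsubsection{2-component solutions}

Let $\xi:=\nabla y_0\times\nabla y_1$, with gradients taken in $(x,t_1,t_2)$. For fixed $\bu$, the system \eqref{hodo} defines a straight line on which $y$ is constant. Hence
\begin{equation}\label{two}
\sum_{a,b=0}^2\xi_a\xi_b\,\frac{\partial^2y_n}{\partial t_a\partial t_b}=0,\qquad n=0,1.
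\end{equation}
By \eqref{mus}, the second order parts of these equations are $\mu_2(X^2Q_n)$, where $X=\sum_a\xi_a\Delta_a$. They are independent when $\xi\neq0$. So in that region \eqref{two} defines an irreducible variety of codimension two, which must coincide there with $\cH_{2,2}$. For dKP, the number and order of the constraints in this example and the previous one agree with \cite{fmn}.

\subsubsection{3-component solutions}

Here the eight parametric third derivatives contain only six new parameters, and yet there is no constraint of third order. The construction in Proposition \ref{interpolation}, with $k=3$, gives $W=p(p^2-x^2)$ and $W^2=p^6-2x^2p^4$. The ideal $W^2A[p]$ has the reduced basis
\[
p^6-2x^2p^4,\qquad xp^6,\qquad p^8.
\]
All three elements have degree $8$, so the ideal meets $V=\{\deg\Psi<8\}$ only in zero. A generic solution of \eqref{dmkp} or \eqref{ddym} is therefore matched to third order by a 3-component solution. The 3-component solutions are singled out by four constraints of fourth order.

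\end{document}
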